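# The FP versus #P dichotomy for counting optimal solutions of valued CSPs

Claude

*Autonomous unpublished manuscript*

## Abstract

A valued constraint satisfaction problem asks for an assignment that minimizes a sum of local costs. We study the problem #Opt of counting the minimizers, known in physics as computing the ground-state degeneracy. For every finite set of rational cost functions on a finite domain, with infinite costs allowed, we prove that #Opt is either in FP or #P-hard, and that the criterion is decidable. The main step is a structure theorem. Whenever the optimization problem is on the tractable side of its own dichotomy, a polynomial-time algorithm converts each instance into an ordinary CSP instance with exactly the optimal assignments as its solutions. The relations used are effective supports, a notion adapted from the work of Meng, Wang and Xia on Eulerian orientations. We also obtain dichotomies for two weighted versions of #Opt, and an approximation trichotomy for tractable Boolean languages.

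## 1 Introduction

Three basic questions about constraints over a finite domain have complete answers. Bulatov [4] and Zhuk [25] classified the existence of a solution. Together with their theorem, the work of Kozik and Ochremiak [17] and of Kolmogorov, Krokhin and Rolínek [16] classifies the computation of the minimum cost. Bulatov [3] and Dyer and Richerby [13] classified the number of solutions, and weights were added in [9, 8].

The remaining combination is the number of solutions of minimum cost. Hermann and Pichler [15] introduced complexity classes for such problems. Marinescu and Dechter [20] gave algorithms that are exponential in the width of the instance. Individual cases are well known: counting minimum $s$–$t$ cuts is #P-complete [23], although finding one is easy. To our knowledge, no classification by constraint language was available, even on the Boolean domain. We give one for every finite domain.

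### 1.1 Introduction of the counting problem

Fix a finite domain $D$ with $|D|\ge2$. A *cost function* is a map $\varphi:D^r\to\mathbb Q\cup\{\infty\}$ with $r\geq 1$. Throughout, $\Gamma$ is a finite set of cost functions.

**Definition 1 (#Opt).** An instance $I$ over $\Gamma$ consists of a nonempty finite set $V$ of variables and a finite multiset of constraints. A constraint $c$ has a function $\varphi_c\in\Gamma$ and a scope $\mathbf v_c=(v_{c,1},\dots,v_{c,r})$, in which variables may repeat. An assignment $s:V\to D$ has cost
$$\mathrm{cost}_I(s)=\sum_c\varphi_c(s(\mathbf v_c)),$$
and is *feasible* if this cost is finite. Let $\mathrm{opt}(I)$ be the minimum cost, and let $\mathrm{Opt}(I)$ be the set of feasible assignments attaining it. The problem $\#\mathrm{Opt}(\Gamma)$ asks for $|\mathrm{Opt}(I)|$.

If all costs lie in $\{0,\infty\}$, this is #CSP. The value $\mathrm{opt}(I)$ is neither part of the input nor part of the output.

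### 1.2 Significance of #Opt

The problem covers counting minimum and maximum cuts, minimum vertex covers, and optimal assignments of Max-SAT. In statistical physics, $\log|\mathrm{Opt}(I)|$ is the residual entropy of a spin system [19].

The known dichotomies for partition functions, including the recent one for all complex Boolean Holant problems [18], do not determine its complexity. Consider the Potts cost on three values, which is $0$ if $x=y$ and $1$ otherwise. Its partition function is #P-hard at every finite positive temperature [6]. Yet a graph with $m$ components has exactly $3^m$ ground states.

The same example shows that the two standard simplifications for optimization are unavailable. Passing to the core leaves a single value and changes the count. Adding constraints that pin variables makes minimization NP-hard [11].

### 1.3 Our results

**Theorem 2.** For every $\Gamma$, the problem $\#\mathrm{Opt}(\Gamma)$ is either in FP or #P-hard. It is decidable which case applies.

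The criterion appears in Theorem 15. The proof rests on Theorem 16, which describes all optimal solutions of a tractable valued CSP by an ordinary CSP over a fixed finite language. The prototype of such a description is the representation of all minimum cuts by Picard and Queyranne [22]. Corollaries 31–33 apply Theorem 16 to weighted and approximate counting.

### 1.4 Our approaches

We start from an idea of Meng, Wang and Xia [21]. In their tractable #EO problems, the support of a signature need not be affine. A global counting identity nevertheless forces its *effective support*, the set of strings used by some solution, to be affine. They find these sets with an NP oracle, restrict each signature to them, and run a known counting algorithm. Guan, Shao and Shi [14] removed the oracle. They compute larger sets by linear programming, and prove closure by multiplying three LP solutions.

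We follow this plan, with minimality of the total cost as the global condition. Two obstacles arise. Exact effective supports can be NP-hard to compute even when the optimum is trivial, as the relation $\{0000,1100,1010,1001\}$ shows by encoding 1-in-3-SAT. Also, the linear relaxation need not be exact, because the hard constraints may encode linear equations.

Our main new step is to require a *certificate* for every value used by an LP solution. Certificates can be tested in polynomial time. They can be rounded to feasible assignments, which makes the LP bound exact by a theorem of [16]. They can also be multiplied. Consequently, the sets that survive our pruning are the exact effective supports of a *different* instance, a power of the input. This places them in a finite language to which the #CSP dichotomy applies.

Certificates are homomorphisms to a free structure in the sense of [1]. Alternating singleton tests with an LP also occurs in [10]. The link between optimal-solution relations and fractional polymorphisms goes back to [17, 24]. Our hardness gadgets adapt those of [5, 13].

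### 1.5 Organization

Section 2 collects the tools. Section 3 states the criterion and derives it from three theorems. Section 4 proves the structure theorem, and Section 5 treats hardness and decidability. Section 6 gives the extensions, and Section 7 concludes.

## 2 Preliminary

### 2.1 Definitions and notations

Write $\mathrm{dom}\,\varphi=\{t:\varphi(t)<\infty\}$. We regard $\mathrm{Opt}(I)$ as a relation of arity $|V|$. Let $\mathrm{Opt}(\Gamma)$ be the set of these relations over all feasible instances. Hardness and the symbols $\le_T,\equiv_T$ refer to polynomial-time Turing reductions.

**Definition 3.** The *effective support* of a constraint $c$ in a feasible instance $I$ is
$$E_I(c)=\{s(\mathbf v_c):s\in\mathrm{Opt}(I)\}.$$
Let $\mathrm{Eff}(\Gamma)$ be the set of all effective supports in all feasible instances over $\Gamma$.

The language $\mathrm{Eff}(\Gamma)$ is finite, because each member is a subset of some $\mathrm{dom}\,\varphi$.

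Operations on $D$ act on tuples coordinatewise. A *polymorphism* of a set of relations is an operation that preserves each of them. We use three kinds of operations:

- $h$ is *idempotent* if $h(a,\dots,a)=a$.
- $h$ is *cyclic* if its arity is at least 2 and $h(a_1,\dots,a_k)=h(a_2,\dots,a_k,a_1)$.
- $m$ is *Mal'tsev* if $m(a,b,b)=m(b,b,a)=a$.

A relation is *pp-definable* from a language if it can be defined using conjunction, equality and existential quantification. Polymorphisms of a language preserve its pp-definable relations.

**Definition 4.** A $k$-ary *fractional polymorphism* of $\Gamma$ is a probability distribution $\omega$ on $k$-ary operations such that
$$\mathbb E_{f\sim\omega}\,\varphi(f(t^1,\dots,t^k))\le\frac1k\sum_{j=1}^k\varphi(t^j)$$
for all $\varphi\in\Gamma$ and $t^1,\dots,t^k\in\mathrm{dom}\,\varphi$. It is *cyclic* if every operation in its support is cyclic.

Each operation in the support preserves every $\mathrm{dom}\,\varphi$. Summing the inequality over the constraints shows that it also maps optimal solutions to optimal solutions.

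**Definition 5 ([13]).** A relation $R$ of arity at least 3 is *balanced* if the following holds for every partition of its coordinates into three nonempty blocks. The matrix $M(x,y)=|\{z:(x,y,z)\in R\}|$ is block diagonal with blocks of rank one, up to permutations and zero rows and columns. A language is *strongly balanced* if all its pp-definable relations of arity at least 3 are balanced.

Call two rows of a nonnegative matrix a *bad pair* if they are linearly independent and their supports intersect. A matrix has the block form above exactly when it has no bad pair.

A *fractional solution* $\mu$ of $I$ consists of distributions $\mu_v$ on $D$ and $\mu_c$ on $\mathrm{dom}\,\varphi_c$, such that the $i$th marginal of $\mu_c$ is $\mu_{v_{c,i}}$. Its cost is $\sum_c\mathbb E_{\mu_c}\varphi_c$. A feasible assignment $s$ gives a fractional solution $\delta_s$ made of point masses.

### 2.2 Gadget construction and interpolation

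An instance is *assembled* from $J_1,\dots,J_m$ if it is a disjoint union of these instances, with some variables then identified and possibly some unconstrained variables added. Each of its assignments induces an assignment of each $J_i$.

**Lemma 6.** Let $I$ be assembled from feasible instances $J_1,\dots,J_m$. Then $\mathrm{opt}(I)=\sum_i\mathrm{opt}(J_i)$ if and only if some assignment induces an optimal solution of every $J_i$. In that case, $\mathrm{Opt}(I)$ is the set of all such assignments.

*Proof.* The cost is a sum of $m$ terms, and the $i$th term is at least $\mathrm{opt}(J_i)$. ∎

An assignment to the variable set $D^k$ is the same thing as a $k$-ary operation. Let $\pi_1,\dots,\pi_k$ be the projections.

**Lemma 7.** Let $s_1,\dots,s_k\in\mathrm{Opt}(I)$ and $\kappa(v)=(s_1(v),\dots,s_k(v))$. Replace each variable $v$ by $\kappa(v)$ to obtain an instance $I'$ on $D^k$. Then $f\in\mathrm{Opt}(I')$ if and only if $f\circ\kappa\in\mathrm{Opt}(I)$. In particular, all projections are optimal.

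*Proof.* We have $\mathrm{cost}_{I'}(f)=\mathrm{cost}_I(f\circ\kappa)$ and $\pi_j\circ\kappa=s_j$. ∎

Let $T_k$ be the set of tuples $\tau=(\varphi,t^1,\dots,t^k)$ with $\varphi\in\Gamma$ and $t^j\in\mathrm{dom}\,\varphi$. For $y:T_k\to\mathbb Z_{>0}$, define an instance $K_y$ on $D^k$ as follows. For each $\tau$, it has $y(\tau)$ copies of the constraint $\varphi$ whose $i$th variable is $(t^1_i,\dots,t^k_i)$. The projections are feasible. Let $b(y)$ be their average cost.

**Lemma 8.** Let $\mathcal O$ be a set of $k$-ary operations. Suppose that for every $y$, some $f\in\mathcal O$ has $\mathrm{cost}_{K_y}(f)\le b(y)$. Then $\Gamma$ has a fractional polymorphism supported in $\mathcal O$.

*Proof.* Operations that do not preserve every $\mathrm{dom}\,\varphi$ have infinite cost in each $K_y$, so we discard them. Put
$$P(f,\tau)=\varphi(f(t^1,\dots,t^k))-\frac1k\sum_j\varphi(t^j).$$
If the required distribution does not exist, the minimax theorem gives $y\ge0$ with $\sum_\tau y(\tau)P(f,\tau)>0$ for all remaining $f$. After a small perturbation and scaling, $y$ has positive integer entries. This contradicts the hypothesis. ∎

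**Lemma 9.** Fix a finite set $Q$ of nonzero algebraic numbers. Let $W(s)$ and $G(s)$ be numbers indexed by a finite set, where each $G(s)$ is a product of $m$ elements of $Q$. Then $\sum_sW(s)$ can be computed in polynomial time from the sums $\sum_sW(s)G(s)^k$ for $1\le k\le(m+1)^{|Q|}$.

*Proof.* List the at most $(m+1)^{|Q|}$ possible values of $G$, and group the terms by this value. The totals of $W$ over the groups satisfy a nonsingular Vandermonde system. ∎

### 2.3 Previous results

**Theorem 10 ([3, 13]).** For a finite set $\Delta$ of relations, $\#\mathrm{CSP}(\Delta)$ is in FP if $\Delta$ is strongly balanced, and is #P-complete otherwise. Strong balance is decidable.

**Theorem 11 ([6]).** Let $A$ be a symmetric nonnegative rational matrix that has a nonsingular $2\times2$ submatrix with positive entries. Then it is #P-hard to compute, for a given graph $H$,
$$Z_A(H)=\sum_\xi\prod_{uw\in E(H)}A(\xi(u),\xi(w)).$$

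**Theorem 12 ([2]).** A set of relations on $D$ with a Mal'tsev polymorphism has an idempotent cyclic polymorphism of every prime arity greater than $|D|$.

**Theorem 13 ([4, 25]).** If a finite set $\Delta$ of relations on a finite domain has an idempotent cyclic polymorphism, then $\mathrm{CSP}(\Delta)$ is in P.

An idempotent operation preserves singletons. Theorem 13 therefore also lets us pin variables and find solutions.

**Theorem 14 ([16, Section 3]).** Suppose $\Gamma$ has a cyclic fractional polymorphism. Let $I$ be feasible, and let $D_v$ be the set of values that $v$ takes in feasible assignments. Then $\mathrm{opt}(I)$ is the minimum cost of a fractional solution with $\mathrm{supp}\,\mu_v\subseteq D_v$ for all $v$.

## 3 Detailed version of Theorem 2

Let $p$ be the least prime greater than $|D|$.

**Theorem 15.** The following conditions are equivalent.

1. $\mathrm{Opt}(\Gamma)$ is strongly balanced.
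2. $\Gamma$ has a cyclic fractional polymorphism of arity $p$, and $\mathrm{Eff}(\Gamma)$ is strongly balanced.

If they hold, $\#\mathrm{Opt}(\Gamma)$ is in FP. Otherwise it is #P-hard. The conditions are decidable.

We derive this from three results. The first is proved in Section 4, and the other two in Section 5.

**Theorem 16 (Structure theorem).** Suppose $\Gamma$ has a cyclic fractional polymorphism. There is a polynomial-time algorithm that computes $\mathrm{opt}(I)$ for a given instance $I$. If $I$ is feasible, it also computes a relation $S_c\in\mathrm{Eff}(\Gamma)$ for each constraint $c$, such that
$$\mathrm{Opt}(I)=\{s:V\to D\mid s(\mathbf v_c)\in S_c\text{ for all }c\}.$$

**Theorem 17.** If $\mathrm{Opt}(\Gamma)$ has a Mal'tsev polymorphism, then $\Gamma$ has a cyclic fractional polymorphism of arity $p$. If it has none, then $\mathrm{Opt}(\Gamma)$ is not strongly balanced and $\#\mathrm{Opt}(\Gamma)$ is #P-hard.

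**Theorem 18.** If $\Gamma$ has a cyclic fractional polymorphism, then $\#\mathrm{Opt}(\Gamma)\equiv_T\#\mathrm{CSP}(\mathrm{Eff}(\Gamma))$.

*Proof of Theorem 15.*

**Case 1:** $\Gamma$ has no cyclic fractional polymorphism of arity $p$. By Theorem 17, both conditions fail and the problem is #P-hard.

**Case 2:** $\Gamma$ has one. By definition, $\mathrm{Eff}(\Gamma)$ is pp-definable from $\mathrm{Opt}(\Gamma)$. By Theorem 16, the converse also holds. Hence the two conditions are equivalent. Theorems 18 and 10 give the complexity.

A linear feasibility problem decides which case applies. The language $\mathrm{Eff}(\Gamma)$ is computable by Lemma 30, and its strong balance is decidable by Theorem 10. ∎

## 4 Reduce #Opt to #CSP

In this section, $\Gamma$ has a cyclic fractional polymorphism. Variables that occur in no constraint play no role in Theorem 16, so we assume there are none.

### 4.1 Certificates

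We first pass to a core, but only for the purpose of rounding.

**Lemma 19.** There exist a nonempty set $C\subseteq D$ and:

1. a unary fractional polymorphism $\rho$ of $\Gamma$ whose operations all map $D$ into $C$;
2. an idempotent cyclic operation $h$ on $C$ that preserves $\mathrm{dom}\,\varphi\cap C^r$ for each $r$-ary $\varphi\in\Gamma$.

*Proof.* Choose an inclusion-minimal $C$ such that every feasible instance has an optimal solution with values in $C$. For $k=1$, each $K_y$ then has a solution $D\to C$ that costs no more than the identity. Lemma 8 gives $\rho$.

Take $g\in\mathrm{supp}\,\rho$, and take $u$ in the support of the cyclic fractional polymorphism. Let $h_0$ be the restriction of $g\circ u$ to $C$. It is cyclic and preserves the relations in item 2. Put $d(a)=h_0(a,\dots,a)$.

If $s$ is an optimal solution with values in $C$, then $d\circ s$ is an optimal solution with values in $d(C)$. Minimality gives $d(C)=C$. So $d$ is a permutation, and $d^{-1}$ is a power of $d$. The operation $h=d^{-1}\circ h_0$ has the required properties. ∎

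For a nonempty finite set $X$, let $\mathcal C_X$ be the set of functions $C^X\to C$ that can be composed from $h$ and the projections $e_x(z)=z(x)$. Put $\mathcal C_\emptyset=\emptyset$.

Two constructions will be used. For $\lambda:X\to Y$ and $\alpha\in\mathcal C_X$, define $\lambda_*\alpha\in\mathcal C_Y$ by
$$(\lambda_*\alpha)(z)=\alpha(z\circ\lambda).$$
For $\alpha\in\mathcal C_X$ and $\alpha'\in\mathcal C_{X'}$, define $\alpha\otimes\alpha'\in\mathcal C_{X\times X'}$ by
$$(\alpha\otimes\alpha')(z)=\alpha\big(x\mapsto\alpha'(x'\mapsto z(x,x'))\big).$$
Direct substitution gives
$$(\lambda'\circ\lambda)_*=\lambda'_*\lambda_*,\qquad(\lambda\times\lambda')_*(\alpha\otimes\alpha')=\lambda_*\alpha\otimes\lambda'_*\alpha',\tag{1}$$
$$\lambda_*e_x=e_{\lambda(x)},\qquad e_x\otimes e_{x'}=e_{(x,x')}.\tag{2}$$
By iteration, the same identities hold for products of $k$ factors. We write $\mathrm{pr}_i$ for the $i$th coordinate map of a relation.

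**Definition 20.** A *system* for $I$ is a family $U=(U_c)$ with $U_c\subseteq\mathrm{dom}\,\varphi_c$. A *pseudo-solution* of $U$ is a family $(\alpha_v)_{v\in V}$ in $\mathcal C_D$ with the following property: for each $c$ there is $\beta_c\in\mathcal C_{U_c}$ such that
$$(\mathrm{pr}_i)_*\beta_c=\alpha_{v_{c,i}}\quad\text{for all }i.$$
The system $U$ *certifies* $(v,a)$ if it has a pseudo-solution with $\alpha_v=e_a$.

A fractional solution $\mu$ is *certified* if the system $\mathrm{supp}\,\mu=(\mathrm{supp}\,\mu_c)_c$ certifies every $(v,a)$ with $\mu_v(a)>0$. It is *tight* if it is certified and has cost $\mathrm{opt}(I)$.

A pseudo-solution of $U$ is also a pseudo-solution of any larger system, by pushing each $\beta_c$ along the inclusion. If $s\in\mathrm{Opt}(I)$, then $\delta_s$ is tight, as witnessed by $\alpha_v=e_{s(v)}$ and $\beta_c=e_{s(\mathbf v_c)}$.

**Lemma 21.** One can decide in polynomial time whether $U$ certifies $(v,a)$.

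*Proof.* Pseudo-solutions are the solutions of a CSP on the fixed finite domain $\mathcal C_D$. Its relations are
$$\widehat R=\{((\mathrm{pr}_1)_*\beta,\dots,(\mathrm{pr}_r)_*\beta):\beta\in\mathcal C_R\},$$
where $R$ ranges over the finitely many subsets of the sets $\mathrm{dom}\,\varphi$. Applying $h$ pointwise gives an idempotent cyclic operation on each $\mathcal C_X$. It commutes with every $\lambda_*$, so it preserves each $\widehat R$. Apply Theorem 13 with $v$ pinned to $e_a$. ∎

The next two lemmas show that certificates can be rounded and multiplied.

**Lemma 22.** If some system has a pseudo-solution, then $I$ is feasible. If $\mu$ is a fractional solution and some system certifies every $(v,a)$ with $\mu_v(a)>0$, then $\mathrm{cost}(\mu)\ge\mathrm{opt}(I)$.

*Proof.* Let $\alpha$ be a pseudo-solution of $U$, and let $g\in\mathrm{supp}\,\rho$. Since $g\in C^D$, we may put $s(v)=\alpha_v(g)$. For each constraint $c$,
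$$s(v_{c,i})=\beta_c\big((g(t_i))_{t\in U_c}\big).$$
Thus $s(\mathbf v_c)$ is obtained by applying $\beta_c$ coordinatewise to the tuples $g(t)$ with $t\in U_c$. These tuples lie in $\mathrm{dom}\,\varphi_c\cap C^r$. This relation is preserved by $h$, and hence by $\beta_c$. So $s$ is feasible.

If $\alpha_v=e_a$, then $s(v)=g(a)$. Hence $g(a)\in D_v$ whenever $(v,a)$ is certified and $g\in\mathrm{supp}\,\rho$.

Now let $\nu$ be the average, over $g\sim\rho$, of the image of $\mu$ under $g$. It is a fractional solution, and $\mathrm{cost}(\nu)\le\mathrm{cost}(\mu)$ by Definition 4. We have just shown that $\mathrm{supp}\,\nu_v\subseteq D_v$. Theorem 14 gives $\mathrm{cost}(\nu)\ge\mathrm{opt}(I)$. ∎

**Lemma 23.** Let $\mu$ be certified, and let $f_v:D^k\to D$ for $v\in V$. For $t^1,\dots,t^k\in\mathrm{supp}\,\mu_c$, let $f_c(t^1,\dots,t^k)$ be the tuple whose $i$th entry is $f_{v_{c,i}}(t^1_i,\dots,t^k_i)$. Suppose all these tuples lie in $\mathrm{dom}\,\varphi_c$. Let $\nu_v$ and $\nu_c$ be the images of the product distributions $\mu_v^k$ and $\mu_c^k$ under $f_v$ and $f_c$. Then $\nu$ is a certified fractional solution.

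*Proof.* We have
$$\mathrm{pr}_i\circ f_c=f_{v_{c,i}}\circ(\mathrm{pr}_i\times\dots\times\mathrm{pr}_i).\tag{3}$$
Hence the marginals of $\nu$ are consistent. Also, $f_c$ maps $(\mathrm{supp}\,\mu_c)^k$ onto $\mathrm{supp}\,\nu_c$.

Suppose $\nu_v(a)>0$, and write $a=f_v(a_1,\dots,a_k)$ with $\mu_v(a_j)>0$. For each $j$, choose a pseudo-solution $\alpha^j$ of $\mathrm{supp}\,\mu$ with $\alpha^j_v=e_{a_j}$ and with witnesses $\beta^j_c$. Define
$$\alpha_w=(f_w)_*(\alpha^1_w\otimes\dots\otimes\alpha^k_w)\quad(w\in V),\qquad\beta_c=(f_c)_*(\beta^1_c\otimes\dots\otimes\beta^k_c).$$
By (1) and (3), $(\mathrm{pr}_i)_*\beta_c=\alpha_{v_{c,i}}$. So $\alpha$ is a pseudo-solution of $\mathrm{supp}\,\nu$. By (2), $\alpha_v=e_a$. ∎

### 4.2 The pruning algorithm

Start with $U_c=\mathrm{dom}\,\varphi_c$ for all $c$, and run the following steps.

1. While some $t\in U_c$ has a position $i$ such that $U$ does not certify $(v_{c,i},t_i)$, delete $t$ from $U_c$. If any $U_c$ is empty, report that $I$ is infeasible.
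2. Minimize the cost over fractional solutions supported in $U$. Delete every tuple that has probability zero in all minimizers.
3. If Step 2 deleted a tuple, return to Step 1. Otherwise output $S=U$ and the minimum found in Step 2.

**Lemma 24.** The algorithm runs in polynomial time and correctly detects infeasibility. If $I$ is feasible, it outputs $\mathrm{opt}(I)$ and a system $S$ such that:

1. every tight fractional solution is supported in $S$;
2. some rational tight fractional solution has support exactly $S$.

*Proof.* There are only linearly many tuples to delete. Step 1 is polynomial by Lemma 21. Step 2 needs one linear program for the minimum and one for each tuple.

If $I$ is infeasible, then nothing is certified, by Lemma 22. Step 1 therefore reports infeasibility.

Suppose $I$ is feasible, so tight solutions exist. We show that each tight $\mu$ stays supported in $U$. As long as this holds, $U$ certifies every value used by $\mu$. So Step 1 deletes no tuple of $\mathrm{supp}\,\mu$.

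When Step 2 begins, every fractional solution supported in $U$ uses only values certified by $U$. By Lemma 22, its cost is at least $\mathrm{opt}(I)$. Hence the minimum is $\mathrm{opt}(I)$, and $\mu$ attains it. So Step 2 also deletes no tuple of $\mathrm{supp}\,\mu$. This proves item 1.

At termination, every tuple of $S$ has positive probability in some rational minimizer. The average of these minimizers has support exactly $S$ and cost $\mathrm{opt}(I)$. It is certified because Step 1 has nothing left to delete. This proves item 2. ∎

### 4.3 The surviving supports

Let $I$ be feasible, and fix a rational tight $\mu$ with support $S$.

**Lemma 25.** An assignment $s$ is optimal if and only if $s(\mathbf v_c)\in S_c$ for all $c$.

*Proof.* If $s$ is optimal, then $\delta_s$ is tight, and Lemma 24 applies.

Conversely, suppose $s(\mathbf v_c)\in S_c$ for all $c$. For small $\varepsilon>0$, the combination $(1+\varepsilon)\mu-\varepsilon\delta_s$ is a fractional solution with the same support as $\mu$. It is therefore certified, and Lemma 22 gives
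$$(1+\varepsilon)\,\mathrm{opt}(I)-\varepsilon\,\mathrm{cost}_I(s)\ge\mathrm{opt}(I).$$
Thus $\mathrm{cost}_I(s)\le\mathrm{opt}(I)$. ∎

The set $S_c$ may be larger than $E_I(c)$. The next lemma shows that it is still an effective support. The instance constructed in its proof is never built by the algorithm.

**Lemma 26.** Every $S_c$ belongs to $\mathrm{Eff}(\Gamma)$.

*Proof.* Fix a constraint $c_0$ and put $k=|S_{c_0}|$. We define an instance $J$ on the variable set $V\times D^k$. For each constraint $c$ of $I$ and each $(t^1,\dots,t^k)\in S_c^k$, include the constraint $\varphi_c$ whose $i$th variable is
$$\big(v_{c,i},(t^1_i,\dots,t^k_i)\big).$$
Give it multiplicity $N\prod_j\mu_c(t^j)$, where $N>0$ is a common integer that clears all denominators.

A feasible assignment $f$ of $J$ is a family of maps $f_v:D^k\to D$ satisfying the hypothesis of Lemma 23. Let $\nu$ be the certified fractional solution given by that lemma. The choice of multiplicities and Lemma 22 give
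$$\mathrm{cost}_J(f)=N\,\mathrm{cost}(\nu)\ge N\,\mathrm{opt}(I).$$
If $f_v=\pi_j$ for all $v$, then $\nu=\mu$ and equality holds. Hence these $k$ projection assignments are optimal for $J$. Moreover, for every optimal $f$ the solution $\nu$ is tight, and so it is supported in $S$ by Lemma 24.

Let $t^1,\dots,t^k$ enumerate $S_{c_0}$, and let $c'$ be a corresponding constraint of $J$. An optimal $f$ assigns to its scope the tuple
$$f_{c_0}(t^1,\dots,t^k)\in\mathrm{supp}\,\nu_{c_0}\subseteq S_{c_0}.$$
The $j$th projection assignment gives it the tuple $t^j$. Therefore $E_J(c')=S_{c_0}$. ∎

Lemmas 24, 25 and 26 prove Theorem 16.

## 5 Hardness and decidability

### 5.1 Without a Mal'tsev polymorphism

An oracle for #Opt does not report the minimum cost. The first reduction therefore uses only instances whose minimum is known in advance.

For an instance $J$ and disjoint sets $X,Y$ of its variables, put
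$$M_{J,X,Y}(x,y)=|\{s\in\mathrm{Opt}(J):s|_X=x,\ s|_Y=y\}|.$$

**Lemma 27.** If some $M=M_{J,X,Y}$ has a bad pair, then $\#\mathrm{Opt}(\Gamma)$ is #P-hard.

*Proof.* Let $A=MM^{\mathsf T}$. The principal submatrix of $A$ indexed by the bad pair has positive entries. Its determinant is positive by the Cauchy–Schwarz inequality. So $Z_A$ is #P-hard by Theorem 11.

Given a graph $H$, take a copy $X_u$ of $X$ for each vertex $u$, and a copy $Y_e$ of $Y$ for each edge $e$. For each end $u$ of each edge $e$, place a copy of $J$ on $X_u$, $Y_e$ and fresh remaining variables.

One fixed optimal solution of $J$ can be used on all copies at once. By Lemma 6, the optimal solutions of the assembled instance are exactly the assignments that are optimal on every copy. Their number is $Z_A(H)$. ∎

**Lemma 28.** If $\mathrm{Opt}(\Gamma)$ has no Mal'tsev polymorphism, then some $M_{J,X,Y}$ has a bad pair, with $X$, $Y$ and the set of remaining variables all nonempty.

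*Proof.* For each Mal'tsev operation $m$, choose an instance with optimal solutions $s_1,s_2,s_3$ such that $m(s_1,s_2,s_3)$ is not optimal. Lemma 7 turns it into an instance on $D^3$ in which the projections are optimal and $m$ is not. Let $J$ be the sum of these finitely many instances on the common variable set $D^3$. By Lemma 6, $\mathrm{Opt}(J)$ contains $\pi_1,\pi_2,\pi_3$ and contains no Mal'tsev operation.

Put
$$X=\{(a,b,b):a,b\in D\},\qquad Y=\{(b,b,a):a\ne b\}.$$
These sets are disjoint, and neither contains $(a,b,a)$ for $a\neq b$. Define
$$x=\pi_1|_X,\qquad x'=\pi_2|_X=\pi_3|_X,\qquad y=\pi_1|_Y=\pi_2|_Y,\qquad y'=\pi_3|_Y.$$
The three projections show that $M(x,y)$, $M(x',y)$ and $M(x',y')$ are positive. An operation that restricts to $x$ and $y'$ is Mal'tsev, so $M(x,y')=0$. Thus the rows $x,x'$ form a bad pair. ∎

### 5.2 With a Mal'tsev polymorphism

**Lemma 29.** If $\mathrm{Opt}(\Gamma)$ has a cyclic polymorphism $h$ of arity $p$, then $\Gamma$ has a cyclic fractional polymorphism of arity $p$.

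*Proof.* We verify the hypothesis of Lemma 8 for the set of cyclic operations. Let $\sigma$ denote the cyclic shift, both on $D^p$ and on the tuples $t^1,\dots,t^p$ in an element of $T_p$. Given $y$, put $\bar y=\sum_{i=0}^{p-1}y\circ\sigma^i$.

Take $f\in\mathrm{Opt}(K_{\bar y})$. The instance $K_{\bar y}$ is invariant under $\sigma$, so every $f\circ\sigma^i$ is optimal. Hence
$$f'=h(f,\,f\circ\sigma,\dots,f\circ\sigma^{p-1})$$
is optimal too. Since $h$ is cyclic, $f'\circ\sigma=f'$. So $f'$ is cyclic, and
$$p\cdot\mathrm{cost}_{K_y}(f')=\mathrm{cost}_{K_{\bar y}}(f')\le b(\bar y)=p\cdot b(y).\qquad∎$$

*Proof of Theorem 17.* The first statement follows from Theorem 12 and Lemma 29. The second follows from Lemmas 28 and 27. ∎

*Remark.* The hypothesis of Theorem 16 is necessary unless P = NP. If it fails, Lemma 29 shows that $\mathrm{Opt}(\Gamma)$ has no cyclic polymorphism of arity $p$. Neither does some finite subset, and the CSP of that subset is NP-hard [7, 2]. By Lemma 6, this CSP reduces to computing $\mathrm{opt}$.

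*Proof of Theorem 18.* Theorem 16 gives $\#\mathrm{Opt}(\Gamma)\le_T\#\mathrm{CSP}(\mathrm{Eff}(\Gamma))$.

For the converse, fix for each $R\in\mathrm{Eff}(\Gamma)$ an instance $J_R$ and a constraint $c_R$ with $E_{J_R}(c_R)=R$. Let $g_R(t)$ be the number of optimal solutions of $J_R$ that assign $t$ to the scope of $c_R$. It is positive exactly when $t\in R$.

Let $K$ be an instance of $\#\mathrm{CSP}(\mathrm{Eff}(\Gamma))$. If the scope of $c_R$ repeats a variable, then $R$ forces the corresponding coordinates to be equal. We first merge the corresponding variables in each occurrence of $R$ in $K$. This does not change the number of solutions.

Form $I_k$ by replacing each constraint $R(\mathbf x)$ with $k$ copies of $J_R$. In each copy, identify the scope of $c_R$ with $\mathbf x$, and keep all other variables fresh.

By Lemma 6, $K$ is satisfiable if and only if $\mathrm{opt}(I_1)$ equals the sum of the optima of its copies. We test this with Theorem 16, and return $0$ if it fails. Otherwise, Lemma 6 gives
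$$|\mathrm{Opt}(I_k)|=\sum_{s\text{ satisfying }K}\Big(\prod_{R(\mathbf x)\in K}g_R(s(\mathbf x))\Big)^k.$$
Lemma 9 recovers the number of solutions of $K$. ∎

### 5.3 Computing the effective supports

**Lemma 30.** The language $\mathrm{Eff}(\Gamma)$ can be computed from $\Gamma$.

*Proof.* Let $R=E_I(c)$ and $k=|R|$. Choose $k$ optimal solutions that realize the $k$ tuples of $R$, and apply Lemma 7. The image of $c$ again has effective support $R$. So it suffices to examine instances on $D^k$ with $k\le\max_\varphi|\mathrm{dom}\,\varphi|$.

On these variable sets there are finitely many distinct constraints. Enumerate each set $P$ of constraints, and each nonempty set $O$ of assignments feasible for $P$. We ask for positive multiplicities on $P$ under which all members of $O$ have equal cost and all other feasible assignments have larger cost.

This is a finite homogeneous system of rational linear equations and strict inequalities. Its solvability is decidable, and a rational solution scales to an integer one. Whenever it is solvable, record the projections of $O$ onto the scopes in $P$. ∎

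## 6 Extensions of the dichotomy

### 6.1 Dichotomy for positive weights

Attach to each $\varphi\in\Gamma$ a weight function $w:\mathrm{dom}\,\varphi\to\mathbb Q_{>0}$. The same cost function may be listed with several weight functions. Put
$$W(s)=\prod_cw_c(s(\mathbf v_c)),\qquad Z(I)=\sum_{s\in\mathrm{Opt}(I)}W(s).$$
For feasible $I$, this is the leading coefficient of $\sum_{s\text{ feasible}}W(s)\,q^{\mathrm{cost}_I(s)}$ as $q\to0^+$. Define $M^w_{J,X,Y}$ as in Section 5.1, counting each $s$ with weight $W(s)$.

**Corollary 31.** Computing $Z$ is #P-hard if some $M^w_{J,X,Y}$ has a bad pair, and is in FP otherwise.

*Proof.* With weights, the instance in the proof of Lemma 27 has value $Z_A(H)$ for $A=M^w(M^w)^{\mathsf T}$. This proves hardness.

Suppose there is no bad pair. The proof of Lemma 28 uses only the zero pattern of the matrix, so $\mathrm{Opt}(\Gamma)$ has a Mal'tsev polymorphism. By Theorems 17, 16, 12 and 13, we can extend any partial assignment to an optimal solution in polynomial time, or find that no extension exists. We finish with a rank-one recursion in the style of [9].

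Assume $I$ is feasible, with variables $v_1,\dots,v_n$. Let $Z_t(a_1,\dots,a_t)$ be the total weight of the optimal solutions with this prefix. For each value $a$ that $v_t$ takes in some optimal solution, put
$$\theta_t(a)=\frac{Z_{t-1}(u)}{Z_t(u,a)}=\frac{\sum_bZ_t(u,b)}{Z_t(u,a)},$$
where $u$ is any prefix with $Z_t(u,a)>0$. Two such prefixes index rows with intersecting supports. These rows are proportional, so the ratio does not depend on $u$. For every optimal $s$, it follows that
$$Z_t(s(v_1),\dots,s(v_t))=W(s)\prod_{j>t}\theta_j(s(v_j)).\tag{4}$$

Compute $\theta_n,\dots,\theta_1$ in this order. To find $\theta_t(a)$, obtain $u$ from an optimal solution with $v_t=a$. For each $b$, look for an optimal extension of $(u,b)$. If there is none, then $Z_t(u,b)=0$. Otherwise (4) gives its value. Finally, (4) with $t=0$ gives $Z(I)$.

All stored numbers are ratios of partial sums of $Z(I)$, so they have polynomial length. ∎

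### 6.2 Dichotomy for complex-weighted constraints

Let $\mathcal F$ be a finite set of functions on $D$ with algebraic complex values. For $f\in\mathcal F$, let $\varphi_f$ be $0$ on the support of $f$ and $\infty$ elsewhere.

An instance of $\#\mathrm{Opt}(\Gamma;\mathcal F)$ may use constraints from both $\Gamma$ and $\mathcal F$. A constraint $f\in\mathcal F$ has cost $\varphi_f$ and multiplies the weight by $f$. The output is the total weight of the optimal solutions.

For $\Gamma=\emptyset$, this is complex-weighted $\#\mathrm{CSP}(\mathcal F)$. Cai and Chen [8] proved that each such problem is in FP or #P-hard.

**Corollary 32.** Every problem $\#\mathrm{Opt}(\Gamma;\mathcal F)$ is in FP or #P-hard.

*Proof.* We may assume that $\Gamma$ contains every $\varphi_f$. Indeed, replacing each unweighted occurrence of $\varphi_f$ by $k$ copies of $f$ leaves the optimal solutions unchanged, and Lemma 9 removes the extra weights.

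If $\Gamma$ has no cyclic fractional polymorphism, then $\#\mathrm{Opt}(\Gamma)$ is already #P-hard by Theorem 17. Otherwise we claim that
$$\#\mathrm{Opt}(\Gamma;\mathcal F)\equiv_T\#\mathrm{CSP}(\mathcal F\cup\mathrm{Eff}(\Gamma)).$$
For one direction, apply Theorem 16 to the costs and keep the weight constraints. For the other, use the instances $I_k$ from the proof of Theorem 18, again keeping the weight constraints. The same test on $\mathrm{opt}(I_1)$ decides whether any assignment has nonzero weight. If one does, apply Lemma 9 with $W(s)$ equal to the product of the weight constraints. The theorem of [8] now applies. ∎

### 6.3 Approximation on the Boolean domain

Dyer, Goldberg and Jerrum [12] proved the following trichotomy for a finite Boolean language $\Delta$, under approximation-preserving reductions.

- If $x\oplus y\oplus z$ is a polymorphism, then $\#\mathrm{CSP}(\Delta)$ is in FP.
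- Otherwise, if $\wedge$ and $\vee$ are both polymorphisms, it is equivalent to #BIS, the problem of counting independent sets in bipartite graphs.
- Otherwise, it is equivalent to #SAT.

**Corollary 33.** Let $D=\{0,1\}$, and suppose $\Gamma$ has a cyclic fractional polymorphism. Then $\#\mathrm{Opt}(\Gamma)$ obeys the same trichotomy, with the conditions applied to $\mathrm{Eff}(\Gamma)$.

*Proof.* Let $\Lambda=\{\mathrm{Opt}(J_R):R\in\mathrm{Eff}(\Gamma)\}$. The languages $\Lambda$ and $\mathrm{Eff}(\Gamma)$ pp-define each other, by Definition 3 and Theorem 16. So they lie in the same class of the trichotomy.

Given an instance of $\#\mathrm{CSP}(\Lambda)$, assemble the corresponding copies of the $J_R$. Lemma 6 and Theorem 16 decide whether the given instance is satisfiable. If it is, its solutions are exactly the optimal solutions of the assembled instance. Theorem 16 in turn reduces $\#\mathrm{Opt}(\Gamma)$ to $\#\mathrm{CSP}(\mathrm{Eff}(\Gamma))$ without changing the count. Both reductions preserve approximation. ∎

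## 7 Conclusion and discussion

Counting the optimal solutions of a valued CSP has a decidable FP versus #P-hard dichotomy on every finite domain. When the optimum is tractable, the set of optimal solutions is that of an ordinary CSP over the finite language of effective supports. This CSP can be found in polynomial time without an NP oracle.

Two questions remain. We have not shown that the criterion of Corollary 31 is decidable. Also, Corollary 32 places complex weights only on constraints of zero cost. If a complex weight is tied to a nonconstant cost, the reverse reduction need not be able to separate the two, and we leave that case open.
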